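\documentclass[11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\tM}{\widetilde M}
\newcommand{\Crit}{\operatorname{Crit}}
\newcommand{\Min}{\operatorname{Min}}

\title{Minimal geodesics and the topology of three-manifolds whose geodesic flow has one additional integral}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In dimension three and higher, the classical topological obstructions to integrability of geodesic flows require a complete set of integrals. We find an obstruction to a single smooth integral. If no finite cover of a closed three-manifold admits a circle action, then for every metric and every integral the geodesic flow has positive entropy on the critical set of the integral. Consequently, up to finite covers, a closed three-manifold carries a geodesic flow with a nondegenerate integral if and only if it carries a circle action. We also prove a version for $n-2$ additional integrals in dimension $n$, and give applications to Hamiltonian circle actions and to Killing tensors of arbitrary rank.
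\end{abstract}

\section{Integrals of the geodesic flow.}

\subsection{Definition and first examples.}

Let $(M,g)$ be a closed connected smooth Riemannian manifold of dimension $n$. We write $\tM$ for its universal cover, $\pi:SM\to M$ for the unit tangent bundle, $\varphi_t$ for the geodesic flow and $X$ for its generator. The geodesic with initial vector $v$ is $\gamma_v$.

An \emph{integral} is a smooth function $f:SM\to\R$ with $Xf=0$; thus the energy is not counted. The critical set $\Crit(f)=\{df=0\}$ is compact and invariant. We call $f$ \emph{nondegenerate} if the flow has zero topological entropy on $\Crit(f)$. This holds if $\Crit(f)$ consists of finitely many orbits. More generally, it holds if $\Crit(f)$ is covered by countably many submanifolds of dimension at most two, see Lemma \ref{lem:LY}.

\begin{example}\label{ex:killing}
Let a vector field $W$ generate a nontrivial circle action on $M^3$. For an invariant metric, $f(v)=g(W,v)$ is an integral. A vector $v$ is critical if and only if $W$ is proportional to $v$ and $\nabla_vW=0$. So a critical geodesic either lies in the zero set of $W$, which is a finite union of circles, or is an orbit along which $d|W|^2=0$. Invariant Morse functions are dense \cite{Wa}. Hence, after a small invariant conformal change of $g$ away from the zeros of $W$, there are finitely many critical geodesics.
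\end{example}

\noindent{\bf Not an example.} Every manifold has a metric which, near some closed geodesic, is isometric to a neighbourhood of a great circle of the round sphere. A bump function on the space of nearby closed geodesics is a nonconstant integral, so some condition on the integral is necessary. This integral says nothing about the dynamics outside its support, and in general it is degenerate.

\begin{example}[cf.\ \cite{BT}]\label{ex:sol}
A torus bundle with Anosov monodromy carries the metric $e^{2z}dx^2+e^{-2z}dy^2+dz^2$. On an orientable cover it has the quadratic integral $\dot x\dot y$. This integral is degenerate: all vertical geodesics are critical, and the flow on them is an Anosov suspension.
\end{example}

\subsection{The vector field of an integral.}

Let $\alpha$ be the contact form on $SM$, given by $\alpha_v(w)=g(v,d\pi\,w)$. An integral $f$ defines a vector field $V_f$ by
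$$
\alpha(V_f)=0,\qquad d\alpha(V_f,\cdot)=-df.
$$
It commutes with $X$ and vanishes exactly on $\Crit(f)$. Along each geodesic, $d\pi(V_f)$ is a normal Jacobi field, and it is zero only if the geodesic is critical. Integrals $f_1,f_2$ \emph{commute} if $d\alpha(V_{f_1},V_{f_2})=0$. Then $[V_{f_1},V_{f_2}]=0$, and the two Jacobi fields have zero Wronskian. We write $\Crit(f_1,\dots,f_k)$ for the set where the $df_i$ are linearly dependent.

A \emph{line} is a unit speed geodesic $\R\to\tM$ that minimizes the distance between any two of its points. The vectors whose geodesics lift to lines form a compact invariant set $\Min\subset SM$.

\section{Topological obstructions to the existence of integrals.}

\subsection{Background and goals.}

A closed surface of negative Euler characteristic admits no nonconstant analytic integral of an analytic metric (Kozlov \cite{Koz}), and no nontrivial polynomial integral of a smooth metric (Kolokoltsov \cite{Kol}). For the integral coming from projectively equivalent metrics, Matveev \cite[\S 3]{Ma16} gives a short proof: the fundamental group produces more geodesics than the integral allows.

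In higher dimensions one integral is too weak for such a count. The obstructions of Taimanov \cite{Ta}, Paternain \cite{Pa}, Butler \cite{Bu} and Butler--Sorrentino \cite{BS} assume a form of complete integrability; see the survey \cite{BJ}. The obstructions of Matveev \cite{Ma03a,Ma03b} use the special form of the integrals of projectively equivalent metrics. Positive entropy of the flow is no obstruction at all, as Example \ref{ex:killing} shows for the product of a hyperbolic surface and a circle.

\vspace{1ex}
\noindent{\bf Natural question.} {\it Which closed three-manifolds carry a geodesic flow with one nondegenerate integral?}

\subsection{Topology of three-manifolds admitting a nondegenerate integral.}

Our main result is the following.

\begin{theorem}\label{thm:main}
Let $M$ be a closed three-manifold no finite cover of which admits a nontrivial circle action. Then, for every smooth Riemannian metric on $M$ and every integral $f$, the geodesic flow has positive topological entropy on $\Crit(f)\cap\Min$.
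\end{theorem}

This applies to hyperbolic manifolds, to Sol manifolds, to all other aspherical manifolds that are not virtually Seifert, and to nontrivial connected sums with an aspherical summand. It answers the question up to finite covers.

\begin{theorem}\label{thm:class}
For a closed three-manifold the following are equivalent.
\begin{enumerate}
\item[(a)] Some finite cover admits a nontrivial circle action.
\item[(b)] Some finite cover admits a metric with a nondegenerate integral.
\item[(c)] Some finite cover admits a metric whose unit tangent bundle has a nontrivial circle action preserving $\alpha$.
\end{enumerate}
\end{theorem}

The action in (c) commutes with the geodesic flow, but is not assumed to preserve the fibres of $\pi$. Three-manifolds with an action of $T^3$ of this kind were studied in \cite{Lee}.

The method also works in higher dimensions, with one integral fewer than complete integrability requires.

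\begin{theorem}\label{thm:n}
Let $(M^n,g)$, $n\ge3$, be closed and aspherical, with acylindrically hyperbolic fundamental group; for example, let $M$ admit a metric of negative curvature. Then, for any commuting integrals $f_1,\dots,f_{n-2}$, the geodesic flow has positive topological entropy on $\Crit(f_1,\dots,f_{n-2})\cap\Min$.
\end{theorem}

Call the critical values of $f|_{S_xM}$ the \emph{eigenvalues} of $f$ at $x$. For a Killing tensor of rank two these are its usual eigenvalues.

\begin{corollary}\label{cor:an}
In Theorem \ref{thm:main}, let $g$ and $f$ be real-analytic; for instance, $f$ may be a Killing tensor of any rank. Then either some constant is an eigenvalue of $f$ at all points of a nonempty open set, or $M$ contains a closed immersed totally geodesic surface $N$ with $\chi(N)<0$ and $SN\subset\Crit(f)$.
\end{corollary}

\begin{remark}
We do not exclude the two alternatives of Corollary \ref{cor:an}. So we do not prove the full analogues of the theorems of Kozlov and Kolokoltsov, which would forbid all nonconstant analytic or polynomial integrals on hyperbolic three-manifolds.
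\end{remark}

\noindent{\bf Historical remark.} Exponential growth of $\pi_1(M)$ is known to give positive entropy on $\Min$ \cite{KH,GKOS}. The new point is that the integral is forced to be critical there. That integrals preserve minimizing sets is a familiar principle of Aubry--Mather theory \cite{Be,So,Za}; Lemma \ref{lem:slide} is an elementary version of it on the universal cover. Lemma \ref{lem:sep} uses foliation cycles in the sense of \cite{Su}.

\vspace{1ex}
The plan is as follows. A noncritical line can be slid sideways through lines, and the set it sweeps out separates $\tM$ (\S\ref{sec:lines}). If the fundamental group supplies a suitable tree, we obtain uncountably many disjoint separating sets, and these cannot branch as the tree does (\S\ref{sec:tree}). The trees are constructed in \S\ref{sec:exist}.

\section{Calibrated lines and how integrals act on them.}\label{sec:lines}

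We lift all objects to $\tM$. Fix a $1$-Lipschitz function $u:\tM\to\R$ and put
$$
\mathcal Z=\{v\in S\tM\mid u(\gamma_v(t))=t\ \text{ for all }t\in\R\}.
$$
For $v\in\mathcal Z$ the geodesic $\gamma_v$ is a line; we call it \emph{calibrated}. Two calibrated lines that meet coincide. Indeed, the past of one followed by the future of the other is minimizing, so it has no corner.

\begin{lemma}\label{lem:slide}
For every integral $f$, the flow $\psi_s$ of $V_f$ preserves $\mathcal Z$. The lines $\gamma_v$ and $\gamma_{\psi_sv}$ are at finite Hausdorff distance.
\end{lemma}

\begin{proof}
Put $\Phi(t,s)=\pi(\varphi_t\psi_sv)$. The vector $\partial_t\Phi$ has length one. The vector $\partial_s\Phi=d\pi(V_f)$ is orthogonal to it, and its length is at most a constant $C$, since $SM$ is compact. This gives the second claim, and also
$$
d\big(\Phi(t\pm T,0),\Phi(t,s)\big)\le\sqrt{T^2+C^2s^2}.
$$
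Since $u(\Phi(t\pm T,0))=t\pm T$, we get
$|u(\Phi(t,s))-t|\le\sqrt{T^2+C^2s^2}-T$. Now let $T\to\infty$.
\end{proof}

\begin{lemma}\label{lem:sep}
Let $f_1,\dots,f_{n-2}$ be commuting integrals. Let $Z\subset\mathcal Z$ be nonempty, compact, invariant under the flows of the $V_{f_i}$, and disjoint from $\Crit(f_1,\dots,f_{n-2})$. Then $\mathcal C=\bigcup_{v\in Z}\gamma_v(\R)$ is closed. If it has volume zero, then $\tM\setminus\mathcal C$ is disconnected.
\end{lemma}

\begin{proof}
The map $Z\times\R\to\tM$, $(v,t)\mapsto\gamma_v(t)$, is injective. It is proper because $u(\gamma_v(t))=t$. So $\mathcal C$ is closed.

The commuting flows have a common invariant probability measure $\nu$ on $Z$. Let $Y_i$ be the Jacobi fields $d\pi(V_{f_i})$. For compactly supported $(n-1)$-forms $\omega$ on $\tM$ put
$$
T(\omega)=\int_Z\int_\R\omega(\dot\gamma_v,Y_1,\dots,Y_{n-2})\,dt\,d\nu(v).
$$
This current is closed. Indeed, the fields $X,V_{f_1},\dots,V_{f_{n-2}}$ commute, so for $\omega=d\beta$ the integrand is a sum of derivatives along these fields. Their flows preserve $dt\,d\nu$, so the integral vanishes.

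The current is not zero. Along each $\gamma_v$ the $Y_i$ are linearly independent normal Jacobi fields with vanishing Wronskians. As for focal points, their values are therefore independent outside a discrete set of times. By injectivity, $T$ is a nonzero measure on $\tM$ multiplied by a field of $(n-1)$-vectors that is almost everywhere nonzero.

Regard $T$ as a closed $1$-form whose coefficients are measures. As $\tM$ is simply connected, $T=dF$ for a locally integrable function $F$, which is locally constant outside $\mathcal C$. If $\mathcal C$ had volume zero and connected complement, $F$ would be constant almost everywhere and $T$ would vanish.
\end{proof}

\section{Trees of lines and the proof of Theorems \ref{thm:main} and \ref{thm:n}.}\label{sec:tree}

\subsection{Definition of an admissible tree.}

Take a point $o\in\tM$ and deck transformations $a_1,a_2,a_3$. For $\xi$ in the Cantor set $\Xi=\{1,2,3\}^{\mathbb N}$ put
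$$
o_j(\xi)=a_{\xi_1}\cdots a_{\xi_j}\,o\quad(j>0),\qquad o_j(\xi)=a_1^{\,j}\,o\quad(j\le0),
$$
and $Q_\xi=\{o_j(\xi)\mid j\in\mathbb Z\}$. These points are the images of the vertices of the rooted ternary tree with a ray attached to its root. A line \emph{follows} $Q_\xi$ if it is at finite Hausdorff distance from $Q_\xi$. We call the tree \emph{admissible} if the following hold.

\begin{enumerate}
\item[(T1)] The map from the tree to $\tM$ is a quasi-isometric embedding.
\item[(T2)] There is $R$, independent of $\xi$, such that the $R$-neighbourhood of $Q_\xi$ contains all shortest segments with endpoints in $Q_\xi$ and all lines following $Q_\xi$.
\item[(T3)] Let $w$ be a finite word, and let $\xi,\xi',\xi''$ begin with $w1,w2,w3$ in some order. Then any line following $Q_\xi$ can be joined to any line following $Q_{\xi''}$ by a path that meets no line following $Q_{\xi'}$.
\end{enumerate}

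By (T1) and connectedness we may enlarge $R$ so that each segment or line in (T2) passes within $R$ of every $o_j(\xi)$ between its ends.

\begin{proposition}\label{prop:crit}
If $M^n$, $n\ge 3$, has an admissible tree, then for any commuting integrals $f_1,\dots,f_{n-2}$ the geodesic flow has positive entropy on $\Crit(f_1,\dots,f_{n-2})\cap\Min$.
\end{proposition}

\begin{proposition}\label{prop:tree}
Under the assumptions of Theorem \ref{thm:main} or of Theorem \ref{thm:n}, some finite cover of $(M,g)$ has an admissible tree.
\end{proposition}

Finite covers do not change entropy, so the two propositions imply Theorems \ref{thm:main} and \ref{thm:n}.

\subsection{Proof of Proposition \ref{prop:crit}.}

\noindent{\it A common calibration.} Choose $j_k\to\infty$ such that the functions $d(o_{-j_k},\cdot)-d(o_{-j_k},o)$ converge. Their limit $u$ is $1$-Lipschitz, and $u(o)=0$. Let $Z_\xi\subset\mathcal Z$ correspond to the calibrated lines following $Q_\xi$.

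The set $Z_\xi$ is not empty. Shortest segments from $o_{-j_k}$ to $o_i(\xi)$ subconverge to a ray ending at $o_i(\xi)$, along which $u$ grows with unit speed. By (T2), as $i\to\infty$ these rays subconverge to a calibrated line following $Q_\xi$.

A line from $Z_\xi$ passes within $R$ of $o$, necessarily at a time $|t|\le R$. Hence $\gamma_v(0)$ is within $2R$ of $o$. Together with (T2), this shows that $Z_\xi$ is compact. By Lemma \ref{lem:slide} it is invariant under the flows of the $V_{f_i}$.

\vspace{1ex}
\noindent{\it For a dense set of $\xi$, the set $Z_\xi$ contains a critical vector.} Suppose that this fails on a nonempty open set $U\subset\Xi$. For each $\xi\in U$ take the closure of one orbit of the $\R^{n-2}$-action in $Z_\xi$, and let $\mathcal C_\xi$ be the union of the corresponding lines. The sets $\mathcal C_\xi$ are closed and connected. They are pairwise disjoint, because calibrated lines do not cross and, by (T1), a line follows at most one $Q_\xi$. So all but countably many of them have volume zero, and these disconnect $\tM$ by Lemma \ref{lem:sep}.

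Each such set separates two points of a fixed countable dense subset of $\tM$. By Baire's theorem there are points $p,q$ such that $\mathcal C_\xi$ separates $p$ from $q$ for a somewhere dense set of $\xi$. Choose three such sequences beginning with $w1$, $w2$, $w3$ for some word $w$.

We use the classical ordering of disjoint separating sets. Write $\mathcal C<\mathcal C'$ if $\mathcal C$ lies in the component of $\tM\setminus\mathcal C'$ that contains $p$. Following a path from $p$ until it first meets $\mathcal C\cup\mathcal C'$, we see that $\mathcal C<\mathcal C'$ or $\mathcal C'<\mathcal C$. They cannot both hold: if a path from $q$ first meets $\mathcal C\cup\mathcal C'$ in $\mathcal C$, then $\mathcal C<\mathcal C'$ would connect $q$ to $p$ outside $\mathcal C'$.

So our three sets can be named so that $\mathcal C<\mathcal C'<\mathcal C''$. Then $\mathcal C$ lies in the component of $\tM\setminus\mathcal C'$ containing $p$, and $\mathcal C''$ does not. This contradicts (T3).

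\vspace{1ex}
\noindent{\it Counting.} For each word of length $j$ choose a critical calibrated line following some $Q_\xi$ with $\xi$ beginning with this word. By (T1) there is $k$, independent of $j$, such that $o_{j+k}(\xi)$ is at distance more than $2R+1$ from $Q_{\xi'}$ whenever $\xi$ and $\xi'$ differ within the first $j$ letters. So any two of our $3^j$ lines are more than $1$ apart at some time $|t|\le Cj$, with $C$ independent of $j$.

Fix $\varepsilon>0$ with $2\varepsilon$ less than $1$ and less than the injectivity radius of $M$. All the lines start within $2R$ of $o$, so a fixed proportion of them start within $\varepsilon$ of each other. Any two of these are exactly $2\varepsilon$ apart at some time $|t|\le Cj$, and then so are their projections to $M$. Thus the number of $\varepsilon$-separated orbit segments of length $2Cj$ in $\Crit\cap\Min$ is at least a constant times $3^j$. \qed

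\section{Proof of Proposition \ref{prop:tree}.}\label{sec:exist}

Let $M$ be as in Theorem \ref{thm:main}; we may assume it orientable. We use geometrization. If no prime summand of $M$ is aspherical, then $M$ is finitely covered by $S^3$ or by a connected sum of copies of $S^2\times S^1$, and these admit circle actions. An aspherical Seifert manifold is finitely covered by a principal circle bundle. The fundamental group of an aspherical non-Seifert manifold is acylindrically hyperbolic or virtually polycyclic \cite{MO}. This leaves three cases:
\begin{enumerate}
\item[(A)] $M$ is aspherical and $\pi_1(M)$ is acylindrically hyperbolic;
\item[(B)] $M=P\,\#\,P'$, where $P$ is aspherical and $\pi_1(P')\ne1$;
\item[(C)] a finite cover of $M$ is a torus bundle with Anosov monodromy.
\end{enumerate}
We treat (A) in all dimensions $n\ge3$, which covers Theorem \ref{thm:n}.

\subsection{Aspherical manifolds and case (A).}

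The next lemma is a case of coarse Alexander duality \cite{KK}.

\begin{lemma}\label{lem:T3}
If $M^n$ is aspherical and $n\ge3$, then {\rm(T1)} and {\rm(T2)} imply {\rm(T3)}.
\end{lemma}

\begin{proof}
Lift a triangulation of $M$, and use locally finite chains mod $2$. Let $K$ be a subcomplex that contains the $R$-neighbourhood of $Q_{\xi'}$ and lies in a bounded neighbourhood of it. The set $Q_{\xi'}$ is a quasi-geodesic, and $\tM$ is uniformly contractible. So the inclusion of $K$ is homotopic, with tracks of bounded size, to a map that factors properly through $\R$. Since $n-1\ge2$, every $(n-1)$-cycle in $K$ therefore bounds in a larger bounded neighbourhood $K'$.

Apply this to the boundary of the closure of a component $\Omega$ of $\tM\setminus K$. The sum of $\overline\Omega$ and the resulting chain in $K'$ is an $n$-cycle, so it is zero or all of $\tM$. Hence $\Omega$ contains either all points outside $K'$ or none. By (T1), lines following $Q_\xi$ or $Q_{\xi''}$ leave $K'$. So they can be joined outside $K$.
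\end{proof}

A torsion-free acylindrically hyperbolic group contains a hyperbolically embedded free subgroup $H=\langle a_1,a_2,a_3\rangle$ of rank three \cite[Theorem 2.24]{DGO}. Such a subgroup is undistorted, and quasi-geodesics with endpoints in $H$ stay within a distance of $H$ that depends only on their constants \cite{Si}. This gives (T1). By the Morse lemma in the Cayley tree of $H$, it also shows that quasi-geodesics with endpoints in $Q_\xi$ stay uniformly close to $Q_\xi$.

In particular (T2) holds for segments. Let a line $\gamma$ follow $Q_\xi$, and join $o_{-j}$ and $o_j(\xi)$ to nearest points of $\gamma$. For large $j$, these two segments and the part of $\gamma$ between them form a $(3,0)$-quasi-geodesic. Letting $j\to\infty$ gives (T2) for lines. Lemma \ref{lem:T3} completes case (A).

\subsection{Connected sums: case (B).}

Call the lifts of the connected sum sphere \emph{necks}. They cut $\tM$ into pieces, arranged in a tree. Let $E$ be a closed piece covering $P$ minus a ball. Its stabilizer $G\cong\pi_1(P)$ acts cocompactly on it, and $E$ has one end because $P$ is aspherical. The \emph{far side} of a neck in $\partial E$ is the component of its complement that does not meet $E$.

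Fix a neck $s\subset\partial E$ and a point $o\in s$. Let $b\ne1$ stabilize the piece on the other side of $s$. We take $a_i=g_ib$, with distinct nontrivial $g_1,g_2,g_3\in G$ to be chosen.

The necks containing the points $o_j(\xi)$ lie in order along a geodesic of the tree of pieces, and these geodesics branch as the sequences $\xi$ do. Distinct necks are a definite distance apart, so (T1) holds. A segment or line as in (T2) crosses all the intermediate necks. Since it is minimizing, its length between consecutive ones is bounded. So (T2) holds too.

It remains to arrange (T3). Choose $D$ at least the diameter of a neck, and such that $E$ lies in the $D$-neighbourhood of $Go$. Let $\Omega$ be the unbounded component of $E\setminus\overline B(o,\rho)$. Its frontier in $E$ separates $o$ from infinity and consists of points at distance $\rho$ from $o$.

For large $\rho$ this frontier cannot be covered by two balls of radius $34D$. Indeed, by one-endedness and cocompactness, a path in $E$ whose ends are far from a ball of given radius can be rerouted around that ball within a bounded distance of it. Apply this to a path from $o$ to infinity, treating the two balls separately if they are far apart and enclosing them in one ball otherwise. We get a path that misses both, which is impossible. So the frontier contains points $x_1,x_2,x_3$ at mutual distances greater than $34D$.

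Let $y_i$ be the point at distance $10D$ from $x_i$ on a shortest segment from $o$ to $x_i$. This segment stays within $D$ of $E$, so we can choose $g_i\in G$ with $d(g_io,y_i)\le2D$. Put
$$
L_i=\{x\in\tM\mid d(o,x)+d(x,g_io)\le d(o,g_io)+4D\}.
$$
The set $L_i$ contains the necks $s$ and $g_is$. It lies in $\overline B(o,\rho-4D)$, so it misses $\overline\Omega$.

For $j\ne i$ it also misses the ball $B_j=\overline B(x_j,13D)$. A common point $x$ would satisfy $d(x,g_io)\le(\rho-4D)-(\rho-13D)=9D$, giving $d(x_i,x_j)\le12D+9D+13D=34D$. The ball $B_j$ contains the neck $g_js$. Since $L_i$ contains the shortest segments from $o$ to its points, it misses the far side of $g_js$ as well.

Now let $\{i,j,k\}=\{1,2,3\}$. The union of $\overline\Omega$, $B_j$, $B_k$ and the far sides of $g_js$ and $g_ks$ is connected. It misses $L_i$, and hence the far sides of $s$ and $g_is$. If $\xi'$ begins with $i$, a line following $Q_{\xi'}$ lies in the union of $L_i$ and these last two far sides. Lines whose sequences begin with $j$ or $k$ enter the far side of $g_js$ or $g_ks$. This proves (T3) for the empty word. Applying a deck transformation to the whole picture proves it for every word.

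\subsection{Torus bundles: case (C).}

Quasi-geodesics are not stable here. Instead we build a tree along which the height grows almost as fast as the metric allows.

Passing to a finite cover, we may assume that $\tM=\R^3$, and that the deck group is generated by a lattice $\Lambda$ of translations in $(x,y)$ and by $(x,y,z)\mapsto(e^{-\lambda}x,e^{\lambda}y,z+\lambda)$. No nonzero vector of $\Lambda$ has zero $x$-component. The metric $g$ is bi-Lipschitz to $e^{2z}dx^2+e^{-2z}dy^2+dz^2$.

Let $D_k$ be the distance in $\tM/\Lambda$ between the tori $z=0$ and $z=k\lambda$. Then $D_k+D_l\le D_{k+l}\le D_k+D_l+\mathrm{const}$. So distances in $\tM/\Lambda$ equal $c|\Delta z|$ up to a bounded error, for some $c>0$. This manifold has two ends and hence contains a line. Lifting the line and its Busemann function, we get a $1$-Lipschitz function $h$ on $\tM$ with $h-cz$ bounded, and a geodesic $\gamma_0$ with $h(\gamma_0(t))=t$.

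Below, $C$ denotes constants independent of $\xi$ and of the large parameter $L\in\lambda\mathbb N$. For a unit speed curve $\sigma$ and an interval $I=[t_1,t_2]$ put
$$
\delta(I)=|I|-\big(h(\sigma(t_2))-h(\sigma(t_1))\big).
$$
This defines a nonnegative measure. Call a time $t$ \emph{good} if $\delta(I)\le|I|/2$ for every interval $I$ with endpoint $t$. Integrating $|\dot x|\le Ce^{-z}$ and $|\dot y|\le Ce^{z}$, we get for good $t$
\begin{equation}\label{eq:good}
|x(t')-x(t)|\le Ce^{-z(t)}\quad(t'\ge t),\qquad |y(t')-y(t)|\le Ce^{z(t)}\quad(t'\le t).
\end{equation}
On $\gamma_0$ all times are good.

\vspace{1ex}
\noindent{\it The tree.} Take $o\in\gamma_0$ with $z(o)=0$. Choose a deck transformation $a$ that raises $z$ by $L$ and sends $o$ within $C$ of $\gamma_0$. Put $a_i=a\tau_i$, where $\tau_1,\tau_2,\tau_3\in\Lambda$ are distinct and independent of $L$.

Join $o$ to $a_io$ by an arc of $\gamma_0$ followed by a segment of length at most $C$. Translates of these paths form a path through the points of $Q_\xi$. By \eqref{eq:good} and summation of geometric series, there are numbers $x_\xi$ and $y_*$, the latter independent of $\xi$, such that along this path
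\begin{equation}\label{eq:near}
|x-x_\xi|\le Ce^{-z},\qquad|y-y_*|\le Ce^{z}.
\end{equation}
So the path is at Hausdorff distance at most $C$ from the vertical $\ell_\xi=\{(x_\xi,y_*)\}\times\R$.

We have $x_\xi=\mathrm{const}+\sum_{j\ge1}e^{-jL}x(\tau_{\xi_j})$. Hence, for large $L$, if $\xi$ and $\xi'$ first differ in place $j$, then $|x_\xi-x_{\xi'}|$ is comparable to $e^{-jL}$. The plane $y=y_*$ is an undistorted hyperbolic plane, in which $\ell_\xi$ and $\ell_{\xi'}$ therefore branch at height $jL$. This gives (T1).

Each step of the path raises $z$ by $L$ and has length at most $cL+C$. Fix $\varepsilon=1/200$ and take $L$ large. Then points $p,q$ within distance $r$ of $\ell_\xi$ satisfy $d(p,q)\le(1+\varepsilon)|h(p)-h(q)|+C(1+r)$. So there is $T(r)$ such that, for such points,
\begin{equation}\label{eq:fast}
|h(p)-h(q)|\ge(1-2\varepsilon)\,d(p,q)\quad\text{whenever } d(p,q)\ge T(r).
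\end{equation}

\vspace{1ex}
\noindent{\it Proof of {\rm(T2)}.} Let $\sigma$ be a segment or line as in (T2). Call $\sigma$ \emph{$T$-fine} if its domain can be cut into intervals with lengths in $[T,3T]$, such that $|\Delta h|\ge(1-2\varepsilon)|I|$ on each of them and on each union of two consecutive ones.

In this case $\Delta h$ has the same sign on all the intervals, since otherwise $|\Delta h|\le\frac34|I|$ on some such union. Orient $\sigma$ so that the sign is positive. Then every interval $I$ satisfies
\begin{equation}\label{eq:delta}
\delta(I)\le2\varepsilon(|I|+6T).
\end{equation}

The endpoints of a segment satisfy \eqref{eq:near}. Along a line, $x\to x_\xi$ in the future and $y\to y_*$ in the past. So, by \eqref{eq:good}, at good times and at its endpoints $\sigma$ is within a fixed distance $r_0$ of $\ell_\xi$, with $r_0$ independent of $\sigma$ and $T$.

Let $J$ be a compact interval during which $\sigma$ is farther than $r_0$ from $\ell_\xi$. No time in $J$ is good, so $J$ is covered by the interiors of intervals $I$ with $\delta(I)>|I|/2$. By \eqref{eq:delta} these have length less than $T$. Take a finite subcover of multiplicity at most two, and apply \eqref{eq:delta} to its union. We obtain
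$$
|J|\le\sum|I|\le2\sum\delta(I)\le8\varepsilon(|J|+8T),
$$
so $|J|\le T/3$.

If $T\ge2T(r_0)$, we can therefore cut the domain at times when $\sigma$ is within $r_0$ of $\ell_\xi$, into intervals with lengths in $[T/2,3T/2]$. By \eqref{eq:fast}, $\sigma$ is then $(T/2)$-fine.

By \eqref{eq:fast}, a segment of length $T\ge T(r_0)$ is $T$-fine, and a line within distance $r$ of $\ell_\xi$ is $T(r)$-fine. Repeated halving shows that $\sigma$ never stays farther than $r_0$ from $\ell_\xi$ for a time longer than $T(r_0)$. For shorter segments this is trivially true. So (T2) holds, and Lemma \ref{lem:T3} gives (T3). Proposition \ref{prop:tree} is proved. \qed

\section{Applications: proof of Theorem \ref{thm:class} and Corollary \ref{cor:an}.}

By the variational principle, Theorem \ref{thm:main} provides an ergodic measure $\mu$ of positive entropy on $\Crit(f)\cap\Min$. The integral is $\mu$-almost everywhere equal to a constant $c$.

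\subsection{Circle actions on the unit tangent bundle.}

Example \ref{ex:killing} shows that (a) implies (b), and lifting the action shows that (a) implies (c). By Theorem \ref{thm:main}, (b) implies (a).

Suppose that (c) holds and (a) fails. Let $W$ generate the action. Then $f=\alpha(W)$ is an integral and $W=fX+V_f$. Take $\mu$ as above. If $c\ne0$, then $X=W/c$ almost everywhere, so the flow is periodic and has zero entropy. Hence $\mu$ is carried by the fixed set of the action. This set is a proper contact submanifold, and its one-dimensional components carry no entropy. So $\mu$ lives on a three-dimensional component.

The normal bundle of this component is a symplectic plane bundle. The circle rotates it nontrivially and commutes with $d\varphi_t$, so $d\varphi_t$ preserves a Euclidean norm on it. Thus along some line there are bounded normal Jacobi fields $Y_1,Y_2$ with $g(Y_1,Y_2')-g(Y_1',Y_2)=1$.

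For compactly supported functions $b_1,b_2$, the index form of $b_1Y_1+b_2Y_2$ equals
$$
\int\big(|b_1'Y_1+b_2'Y_2|^2+b_1'b_2-b_2'b_1\big)\,dt.
$$
Take $(b_1,b_2)=\beta(t/T)(\cos\varepsilon t,\sin\varepsilon t)$, where $\beta$ is a fixed bump function. The integral is $-\varepsilon T\int\beta^2+O(\varepsilon^2T+1/T)$. This is negative for small $\varepsilon>0$ and large $T$, which is impossible along a line. Theorem \ref{thm:class} is proved. \qed

\subsection{Analytic integrals and Killing tensors.}

\begin{lemma}\label{lem:LY}
Let $\mu$ be an ergodic measure of positive entropy for the geodesic flow, and let $\Sigma\subset SM$ be a submanifold with $\mu(\Sigma)>0$. Then $\dim\Sigma\ge3$, and $X$ is tangent to $\Sigma$ at $\mu$-almost every point of $\Sigma$.
\end{lemma}

\begin{proof}
Since the entropy is positive, the conditional measures of $\mu$ on stable and on unstable manifolds have no atoms \cite{LY}. So almost every $v\in\Sigma$ is a limit of other points of $\Sigma$ within its local stable manifold, within its local unstable manifold, and within its orbit. Taking limits of secants, we find in $T_v\Sigma$ a nonzero stable vector, a nonzero unstable vector, and $X$.
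\end{proof}

\noindent{\bf Proof of Corollary \ref{cor:an}.} Let $A=\Crit(f)\cap\{f=c\}$. If $\pi(A)$ has interior points, the first alternative holds. Otherwise $\pi(A)$ is a compact subanalytic set of dimension at most two, so it has finite area.

Among the connected analytic submanifolds $\Sigma\subset A$ with $\mu(\Sigma)>0$, choose one of least dimension. Its proper analytic subsets have measure zero. By Lemma \ref{lem:LY}, $X$ is therefore tangent to $\Sigma$ everywhere. After shrinking $\Sigma$ we may assume that $\pi$ maps it submersively onto a submanifold $N_0$, of dimension at most two.

Since $d\pi(X_v)=v$, we have $\Sigma\subset SN_0$. As $\dim\Sigma\ge3$, the manifold $N_0$ is a surface and $\Sigma$ is open in $SN_0$. At each point the second fundamental form of $N_0$ vanishes on an open set of directions, so $N_0$ is totally geodesic.

In a complete analytic manifold, a totally geodesic germ extends to a complete immersed totally geodesic submanifold \cite{He}. Let $N$ be this extension of $N_0$, taken so that different points of $N$ have different tangent planes in $TM$. By analyticity $SN\subset A$. The self-intersections of $N$ are transversal and have area zero, so $N$ has finite area. Its curvature is bounded and its injectivity radius is bounded below, since it is totally geodesic in a closed manifold. Hence $N$ is closed.

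By ergodicity $\mu$ is carried by $SN$, and its geodesics are also minimal in the universal cover of $N$. On a closed surface the entropy of the minimal geodesics equals the volume entropy \cite{GKOS}. So the volume entropy of $N$ is positive, and $\chi(N)<0$. \qed

\end{document}
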